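\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{\bf\Large The exact number of clique sizes in hypergraphs\\ of almost every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
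For every $k\ge 2$ and almost all $n$, we determine exactly the maximum number of distinct sizes of cliques (maximal complete subgraphs) in an $n$-vertex $k$-uniform hypergraph. For graphs the answer is $n-\lceil\log_2 n\rceil-3$. Our formula fails for $O(x\log\log x/\log x)$ integers $n\le x$, and this estimate is best possible.
\end{abstract}

\section{Introduction}
A set of vertices of a $k$-uniform hypergraph is \emph{complete} if all its $k$-subsets are edges, and a \emph{clique} is an inclusion-maximal complete set. Write $g(n,k)$ for the maximum number of distinct clique sizes over all $k$-uniform hypergraphs with $n$ vertices. Logarithms are binary.

The study of $g(n,2)$ goes back to Moon and Moser \cite{MM}, whose upper bound is $n-\lfloor\log n\rfloor$. Their construction was improved by Erd\H{o}s \cite{E} and then by Spencer \cite{S}, who obtained $g(n,2)=n-\log n-O(1)$. For triple systems, Erd\H{o}s found examples with $n-\log_*n$ clique sizes and asked whether $n-O(1)$ is possible (see \cite{B}). Gao \cite{G} showed that it is not: $n-g(n,k)\to\infty$ for each $k\ge3$. Yang and Zhang proved that $n-g(n,3)=\Theta(\log_*n)$ (see \cite{YYZ}). Yang, Yu and Zhang \cite{YYZ} found the order of $n-g(n,k)$ for each $k\ge3$, and sharpened this to an estimate that leaves two consecutive possible values.

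We determine the exact value for almost all $n$, in every uniformity. Writing $F^{(j)}$ for the $j$th iterate of $F$, define
\[
F_1(x)=x,\qquad F_r(x)=x+F_{r-1}^{(x+1)}(x)\quad(r\ge2),
\]
\[
P_k(c)=F_k^{(c)}(1),\qquad \beta_k(x)=\min\{c\ge1:P_k(c)\ge x\}.
\]
Thus $F_2(x)=2x$ and $F_3(x)=x(2^{x+1}+1)$. So $P_2(c)=2^c$, while $P_3$ takes the values $5$, $325$, $325(2^{326}+1),\dots$

\begin{theorem}\label{thm:main}
There are absolute constants $0<\gamma_1<\gamma_2$ and $N_0$ with the following property. Let $k\ge2$, $N=n-k+2\ge N_0$ and $\varepsilon=\log\log N/\log N$. Then
\[
N-\beta_k\big((8-\gamma_1\varepsilon)N\big)\le g(n,k)\le N-\beta_k\big((8-\gamma_2\varepsilon)N\big).
\]
\end{theorem}

\begin{corollary}\label{cor}
Fix $k\ge2$. For all but $O(x\log\log x/\log x)$ integers $n\le x$,
\[
g(n,k)=n-k+2-\beta_k(8n).
\]
In particular, $g(n,2)=n-\lceil\log n\rceil-3$ for almost all $n$. For infinitely many $x$, the number of exceptions is $\Omega(x\log\log x/\log x)$.
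\end{corollary}

Since the functions $F_r$ grow so quickly, the proof cannot afford an error of even one among the largest cliques. It therefore rests on a stability version of the following exact result.

\begin{theorem}\label{thm:run}
Let $k\ge2$ and $c\ge1$. If a $k$-uniform hypergraph on $n$ vertices has cliques of sizes $n-c,n-c-1,\dots,n-c-\ell+1$, then $\ell\le P_k(c)$. For each sufficiently large $n$, equality holds for exactly one hypergraph up to isomorphism.
\end{theorem}

Several ingredients come from earlier work. Counting cliques by their traces on a small set, and the use of binary weights, go back to \cite{MM}; the reuse of vertices to create small cliques is in the spirit of \cite{S}. Processing cliques in decreasing order of size is Gao's approach \cite{G}. Our extremal forests are an optimized form of the selector construction of \cite{YYZ}, where one also finds the device of fixing a trace and bounding the range of the remaining sizes.

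\section{Proof of Theorem~\ref{thm:run}}
We work with the family of non-edges and allow edges of different sizes. For a hypergraph $\cF$, let $V(\cF)$ be the union of its edges. A \emph{cover} is a vertex set meeting every edge, and an \emph{MIS} (maximal independent set) is the complement of a minimal cover. The cliques of a uniform hypergraph are the MISs of its family of non-edges. A \emph{clutter} is a hypergraph in which no edge contains another; discarding non-minimal edges does not change the covers.

If $\{b\}\notin\cF$, let $\cF/b$ be obtained by removing $b$ from the vertex set and from every edge. Its minimal covers are those of $\cF$ that avoid $b$. If a minimal cover contains a set $B$, the rest of it is a minimal cover of the edges avoiding $B$. We write $\Gamma(S)$ for the neighborhood of $S$ in the graph called $G$. Intervals consist of integers. By induction, $F_r(x)/x$ is nondecreasing in both $r$ and $x$.

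\begin{fact}\label{fact}
Let $I$ be an MIS and $R$ a vertex set. If every edge meets $R\setminus I$ or has at most one vertex outside $R$, then $I$ is determined by its trace $I\cap R$.
\end{fact}
Indeed, $v\notin R$ lies in $I$ exactly when $(I\cap R)\cup\{v\}$ contains no edge.

\subsection{Standard forests}
A \emph{type} is a nonincreasing sequence $\lambda=(r_1,\dots,r_m)$ of positive integers, possibly empty. Put $u(\lambda)=F_{r_m}\circ\dots\circ F_{r_1}(1)$ and $h(\lambda)=m+u(\lambda)$. If $\lambda=(\mu,r)$ with $r\ge2$, let $\lambda^*$ be $\mu$ followed by $u(\mu)+1$ entries equal to $r-1$. Then
\[
u(\lambda)=u(\mu)+u(\lambda^*)\qquad\text{and}\qquad h(\lambda)=h(\lambda^*).
\]

\begin{definition}[standard forest]
Let $\cP(\emptyset)=\emptyset$. Obtain $\cP(\mu,1)$ from $\cP(\mu)$ by adding an edge consisting of one new vertex. For $\lambda=(\mu,r)$ with $r\ge2$, obtain $\cP(\lambda)$ from $\cP(\lambda^*)$ by inserting one common new vertex into all edges of size $r-1$.
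\end{definition}

So $\cP(\lambda)$ consists of the root-to-leaf paths of an ordered forest with $m$ trees. The $j$th root has height $r_j$, where leaves have height $1$, and the first $j$ trees form $\cP(r_1,\dots,r_j)$. Every inner vertex has at least two children. We order the edges from left to right, and call vertices of height $2$ \emph{centers}.

\begin{lemma}\label{lem:forest}
Let $\lambda$ have $m$ entries.
\begin{enumerate}[label=(\roman*),nosep]
\item $\cP(\lambda)$ has $h(\lambda)-1$ edges. Its minimal covers have sizes $m,\dots,h(\lambda)-1$, each occurring once.
\item An initial segment of $\cP(\lambda)$ with $e$ edges in $m'$ trees has minimal covers of all sizes in $[m',e]$.
\item If all entries are at least $2$, a proper subfamily of $\cP(\lambda)$ has fewer than $u(\lambda)$ sizes of minimal covers.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii), follow the recursion; the step $(\mu,1)$ is trivial. Let $\lambda=(\mu,r)$ with $r\ge2$. The minimal covers containing the last root come from $\cP(\mu)$ and have sizes $m,\dots,h(\mu)$. The others are the minimal covers of $\cP(\lambda^*)$, and $\lambda^*$ has $h(\mu)+1$ entries. This gives (i), and the same splitting gives (ii) for segments meeting the last tree. For (iii), a subfamily with $e$ edges in $m'$ trees has all its minimal cover sizes in $[m',e]$. Each full tree has at least two edges, so $e-m'$ is largest only for the whole family.
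\end{proof}

From now on $\mu=(r_1,\dots,r_m)$ has all entries at least $3$, and we put $u=u(\mu)$ and $u_j=u(r_1,\dots,r_{j-1})$. Let $v_1,\dots,v_m$ be the roots of $\cP(\mu)$, and let $\kappa_v$ be the number of minimal covers of the subtree at $v$. For an inner vertex, $\kappa_v=1+\prod_w\kappa_w$, the product being over its children. Also $\kappa_{v_j}=u_{j+1}/u_j$. Hence there are at most $\log u$ centers and at most $2\log u$ inner vertices. Unless $\mu$ is $\emptyset$ or $(3)$, we have $u\ge325$ and
\begin{equation}\label{eq:small}
|V(\cP(\mu))|\le u+3\log u\le1.08u,\qquad (m+1)(m+2)+\sum_{j\le m}u_j\le0.06u.
\end{equation}
For the last inequality with $m\ge2$, note that its left side is at most $3.6u_m$ and that $u\ge65u_m$.

\begin{definition}[almost standard hypergraph]
Let $v$ be the last vertex of height $3$ in $\cP(\mu)$, let $\sigma$ be the path from its root to $v$, and let $a$ be the number of children of $v$. The edges containing $\sigma$ are the sets $\sigma\cup e$, where $e$ ranges over a union of $a$ stars. Replace these stars by any graph that avoids $\sigma$, has at most $1.5h(\mu)$ vertices, and has a cover of size at most $a$. This graph may share vertices with the rest of the forest. Any copy of the result is \emph{almost standard of type $\mu$}.
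\end{definition}
The forest $\cP(\mu)$ itself is almost standard (by convention also for $\mu=\emptyset$). If $u\ge325$, an almost standard hypergraph spans at most $3u$ vertices.

\begin{lemma}\label{lem:count}
Let $\cQ$ be almost standard of type $\mu$. Suppose that every edge of $\cF\setminus\cQ$ has at most one vertex outside $X\cup A$, and consider the MISs of $\cF$ containing $A$.
\begin{enumerate}[label=(\roman*),nosep]
\item At most $u$ of them have any given trace on $X$. In particular, $\cQ$ has at most $u$ MISs.
\item If $X$ covers $\cF$, then the number of them inside a given set $Y$ is at most
\[
2^{|X\cap Y|}\prod_{j:\,v_j\in Y}\frac{\kappa_{v_j}}2\le u2^{|X\cap Y|-m}.
\]
\item If in (ii) $\cQ=\cP(\mu)$, and $v_j$ has height $3$ and a child outside $Y$, then its factor can be replaced by $\max\{2,(\kappa_{v_j}+1)/4\}\le\frac45\cdot\frac{\kappa_{v_j}}2$.
\end{enumerate}
\end{lemma}
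\begin{proof}
Let $I$ be such an MIS. Reveal $S=I\cap X$ and explore each tree from its root. On visiting $v$, reveal whether $v\in I$, and go no further down if it is not. If $v\in I$ has height above $3$, visit its children. If $v\in I$ has height $3$, reveal $I$ on its children, or on the given cover of the replacement graph. By Fact~\ref{fact} this determines $I$. There are at most $\prod_j\kappa_{v_j}=u$ outcomes, proving (i).

Suppose that $X$ is a cover. At a vertex $v$ of height $3$ whose path from the root avoids $X$, the last step can be skipped, since every edge of $\cF\cap\cQ$ through this path has a further vertex in $X$. So for a vertex $v$ of height at least $3$ with no proper ancestor in $X$, the number of outcomes of the exploration from $v$ is at most $\xi_v(S)$, defined as follows. If $v\in X$, then $\xi_v=\kappa_v-1$ for $v\in S$ and $\xi_v=1$ otherwise. If $v\notin X$, then $\xi_v=2$ at height $3$, and $\xi_v=1+\prod_w\xi_w$ at greater heights.

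Choose $S\subseteq X\cap Y$ uniformly at random. The variables of disjoint subtrees are independent. We have $\mathbb E\xi_v\le\kappa_v/2$ by induction. This is clear in the first two cases, as $\kappa_v\ge5$. In the last case $v$ has at least two children, so $\mathbb E\xi_v\le1+(\kappa_v-1)/4\le\kappa_v/2$. A root outside $Y$ has only one outcome, and (ii) follows. In (iii), the value $\kappa_{v_j}-1$ can be halved.
\end{proof}

\begin{lemma}\label{lem:equal}
Let $G$ have edges of size at most $2$ and a cover $C$ of size $a$. If $\cP(\mu)\cup G$ has minimal covers of all sizes in $[m+a,m+a+u2^a)$, then $G$ is vertex-disjoint from $\cP(\mu)$ and consists of disjoint stars with $u2^i+1$ leaves, $0\le i<a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}(i), each $S\subseteq C$ is the trace of exactly $u$ MISs, and all MISs have different sizes. Taking $S=\emptyset$ and using Lemma~\ref{lem:forest}(iii), we see that $C$ avoids $V(\cP(\mu))$. Taking $S=C$, we see that $C$ contains no edge and that $\Gamma(C)$ avoids $V(\cP(\mu))$. Taking $|S|=a-1$, we see that each vertex of $C$ has a private neighbor.

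Thus $\phi(S)=|\Gamma(S)|-|S|$ is monotone. The covers belonging to $S$ have sizes $m+a+\phi(S)+[0,u)$, so $\phi$ is a bijection onto $\{0,u,\dots,(2^a-1)u\}$. List $C$ as $c_0,\dots,c_{a-1}$ by increasing degree. Values below $\phi(\{c_i\})$ come only from subsets of $\{c_0,\dots,c_{i-1}\}$, so $\phi(\{c_i\})\le u2^i$. But $(2^a-1)u=\phi(C)\le\sum_i\phi(\{c_i\})$. So equality holds throughout, and the neighborhoods are disjoint.
\end{proof}

\subsection{Runs}
\begin{definition}[$M$-run]
An \emph{$M$-run} is a sequence $T_0,\dots,T_{\ell-1}$ of minimal covers with strictly increasing sizes and $|T_i|\le M+i$. It has \emph{length} $\ell$, \emph{reach} $\rho=M+\ell$ and \emph{deficiency} $d=M-|T_0|$.
\end{definition}
Given a run in $\cF$, write $T_0=\{b_{d+1},\dots,b_M\}$. Let $t_j$ be the least index with $b_j\notin T_{t_j}$, or $\ell$ if there is none. We choose the labels so that $t_{d+1}\le\dots\le t_M$, and set $t_j=0$ for $j\le d$. For $j\ge d$, let $B_{>j}=\{b_{j+1},\dots,b_M\}$, and let $\cF_j$ consist of the edges avoiding $B_{>j}$. For $d\le j<M$, removing $B_{>j}$ from the first $t_{j+1}$ terms shows that
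\begin{equation}\label{eq:sub}
\cF_j\text{ has a $j$-run of length $t_{j+1}$ and deficiency $d$.}
\end{equation}

The next lemma says that omitting a vertex too early makes the whole run short.

\begin{lemma}\label{lem:early}
Let $u\ge325$, $r\ge3$ and $1\le a\le u+1$. Suppose that the edges of $\cF$ of size greater than $r$ lie inside a set $W$ with $|W|\le3u$. If an $(m+a)$-run in $\cF$ has $t_j\le u_j$ for $j\le m$ and $t_{m+1}\le0.91u$, then $\ell\le F_r^{(a)}(u)/100$.
\end{lemma}
\begin{proof}
Put $M=m+a$. We may assume that $\ell>u$.

\begin{claim}
Let $\cG$ be a family of $J_1$ singletons and $J_2$ pairs such that every edge not inside $W$ contains a member of $\cG$. Then $\ell\le F_r^{(J_1)}\big(F_{r-1}^{(J_2+1)}(y)\big)$, where $y=|W|+|\cG|+M$.
\end{claim}
\begin{poc}
We refine $\cG$ repeatedly, keeping the containment property. Put $x=|W|+|\cG|$. A minimal cover meeting every member of $\cG$ has size at most $x$. So while $\ell>x+1$, the cover $T_{x+1}$ misses some $\sigma\in\cG$. If $|\sigma|=r$, delete $\sigma$, which is not an edge. Otherwise replace it by the sets $\sigma\cup\{v\}$, $v\in T_{x+1}$. A deletion decreases $y=x+M$, and a replacement at most doubles it. The process terminates, and at the end $\ell\le y$.

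Let $1\le i\le r-1$. Consider a stretch of steps that removes no member of size less than $i$ and at most $J$ members of size $i$. We show that it takes $y$ to at most $\frac12F_{r-i+1}^{(J+1)}(y)$. This is clear for $i=r-1$. For smaller $i$, cut the stretch at the removals of members of size $i$. A resulting piece creates no member of size $i+1$. So if it starts at the value $y'$, it removes at most $y'$ such members, and by downward induction it ends at a value at most $\frac12F_{r-i}^{(y'+1)}(y')\le\frac12F_{r-i+1}(y')$. The step between two pieces at most doubles the value, and the assertion follows.

Apply it with $i=2$ before the first removal of a singleton, and with $i=1$ after that removal.
\end{poc}

Let $i\ge m+1$ be the largest index with $t_i=t_{m+1}$. Take for $\cG$ the singletons in $B_{>i}$ and the pairs $\{b_j,v\}$ with $d<j\le i$ and $v\in T_{t_j}\setminus B_{>i}$. Every edge contains one of these. We have $J_1=M-i$, and $J_2\le\sum_{j\le i}(i+t_j)$ because $T_{t_j}\supseteq B_{>i}$.

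If $i=m+1$, then \eqref{eq:small} gives $J_2\le0.97u$, so $J_2\le u-10$ and $y\le8u$. Therefore
\[
F_{r-1}^{(J_2+1)}(y)\le F_{r-1}^{(u-6)}(u)\le2^{-7}F_r(u),
\]
and $\ell\le2^{-7}F_r^{(a)}(u)$. If $i>m+1$, then $J_1\le a-2$ and $J_2\le y\le3u^2$. In this case $\ell\le F_r^{(a-1)}(3u^2)\le2^{-7}F_r^{(a)}(u)$.
\end{proof}

For a type $\lambda$ with last entry $r$, let $\cC(\lambda)$ be the class of hypergraphs whose edges of size greater than $r$ all belong to one copy of $\cP(\lambda)$. This class is closed under taking subfamilies, and is contained in $\cC(\lambda')$ for each nonempty initial segment $\lambda'$ of $\lambda$. We can now state the stability result.

\begin{lemma}\label{lem:key}
Let $\lambda=(\mu,r)$ be a type with $r\ge3$, and put $h=h(\lambda)$. Let $\cF\in\cC(\lambda)$ be a clutter with an $(m+1)$-run of reach $\rho$ and deficiency $d$.
\begin{enumerate}[label=(\alph*),nosep]
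\item $\rho\le h$, with equality only if $\cF\cong\cP(\lambda)$.
\item If $\lambda\ne(3)$ and $\rho>0.6h$, then $d=0$ and every edge has size at least $r$.
\item If $\lambda\ne(3)$ and $\rho>0.91h$, then $\cF$ is almost standard of type $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $u(\lambda)$. Suppose that $\mu\ne\emptyset$, and consider any $M$-run with $M>m$ in any member of $\cC(\mu)$. By \eqref{eq:sub} and induction, it satisfies
\begin{equation}\label{eq:ind}
t_j\le u_j\quad(j\le m+1),\qquad\text{and}\qquad t_{m+1}\le0.6u\quad\text{if $u\ge325$ and $d>0$.}
\end{equation}
Return to the given run, and write $b=b_{m+1}$ when this vertex exists.

\begin{claim}\label{cl:descent}
Suppose that $u\ge325$ and $\rho>h/20$. Then $d=0$, $\cF_m$ is almost standard of type $\mu$, and $b$ lies in no edge of size greater than $r_m$. The terms avoiding $b$ form an $(m+u+1)$-run in $\cF/b$ of reach at least $\rho$ and deficiency $u-t_{m+1}$. If moreover $r\ge4$ or $\rho>0.6h$, then $t_{m+1}=u$.
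\end{claim}
\begin{poc}
Lemma~\ref{lem:early} with $a=1$ gives $t_{m+1}>0.91u$. So $d=0$ by \eqref{eq:ind}, and $\cF_m$ is almost standard by \eqref{eq:sub} and induction. It has as many edges of size greater than $r_m$ as $\cP(\mu)$, so it contains all such edges of $\cF$. In particular, $\cF/b\in\cC(\mu)$. Since $\cF_m$ has at most $u$ minimal covers, at most $u$ terms contain $b$. This gives the stated run in $\cF/b$.

Now suppose that $t_{m+1}<u$. If $r_m=r$, let $\cQ=\cF_m$. If $r_m>r$, let $\cQ$ be a copy of $\cP(\mu)$ containing all edges of size greater than $r$; then $\cF_m\subseteq\cQ$. In both cases, every edge of $\cF\setminus\cQ$ contains $b$ and has size at most $r$.

If $r=3$, apply Lemma~\ref{lem:count}(ii) with $A=\{b\}$ and $X=T_{t_{m+1}}$, where $|X|\le m+u$. It gives $\ell\le u+u2^u$, so $\rho\le0.6h$. If $r\ge4$, we use that the run in $\cF/b$ has positive deficiency. By \eqref{eq:ind}, Lemma~\ref{lem:early} applies to it with $W=V(\cQ)$, $a=u+1$ and $r-1$ in place of $r$. Thus $\ell\le u+F_r(u)/100$, contrary to $\rho>h/20$.
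\end{poc}

From now on assume that $\rho>0.6h$. Then $d=0$ and $t_{m+1}=u$ also hold when $u<325$. This is immediate for $\mu=\emptyset$, as then $\ell\ge2$.

The only other case is $\lambda=(3,3)$, where $\ell>194$. If $|T_0|=1$, all later terms avoid $T_0$ and are determined by their traces on $T_1$, so $\ell\le9$. Hence $d=0$. In the same way, at most $9$ terms contain $b_2$. Suppose that $t_2\le4$, and let $T=T_{t_2}$, so $|T|\le6$. If $b_1\notin T$, an MIS containing $b_2$ is determined by its trace on $T\cup\{b_1\}$, leaving at most $128$ choices. If $b_1\in T$, then $t_2>1$, so $T_1$ consists of $b_2$ and two other vertices. Reveal the MIS on $T$, and also on these two vertices if it contains $b_1$. This leaves at most $32+128$ choices. So $\ell\le169$, a contradiction.

By \eqref{eq:sub} and (a) for $\mu$, we may identify $\cF_m$ with $\cP(\mu)$. It contains all edges of $\cF$ of size greater than $r$. Thus
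\[
\cF=\cP(\mu)\cup\{e\cup\{b\}:e\in G\},
\]
where the edges of $G$ have size at most $r-1$. Put $a=u+1$ and $M=m+a$. The terms $T_u,T_{u+1},\dots$ form an $M$-run of reach $\rho$ and deficiency $0$ in $\cF/b=\cP(\mu)\cup G\in\cC(\lambda^*)$.

Suppose first that $r\ge4$. Apply induction, with the type $\lambda^*$, to the clutter $\cF^*$ of minimal edges of $\cF/b$. Since $G\subseteq\cF^*$, we obtain $\rho\le h$ and (b). If $\rho>0.91h$, then $\cF^*$ is almost standard. Its edges of size at least $r$ form a copy of $\cP(\mu)$, so $\cF^*=\cF/b$. Hence $\cF$ arises by inserting $b$ into the edges of $\cF^*$ of size $r-1$. This proves (c) and the equality statement.

Now let $r=3$, so that $h=M+u2^a$. For the rest of the proof, $T_i$, $\ell$, $b_j$ and $t_j$ refer to the run in $\cF/b$. Lemma~\ref{lem:count}(ii) with $X=T_0$ gives
\begin{equation}\label{eq:times}
\ell\le u2^a\qquad\text{and}\qquad t_{j+1}\le u2^{j-m}\quad(0\le j<M).
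\end{equation}
So $\rho\le h$. If $\mu=\emptyset$, Lemma~\ref{lem:equal} completes the proof, so let $\mu\ne\emptyset$. If $G$ had an edge of size $1$, its vertex would lie in $T_0$ and in no MIS. Then $\ell\le u2^{a-1}$ and $\rho\le0.6h$. So $G$ is a graph, and (b) holds.

\begin{claim}\label{cl:cover}
If $\rho>0.91h$, then $G$ has a cover of size $a$.
\end{claim}
\begin{poc}
First let $u\ge325$. If $t_{m+1}>0.6u$, then \eqref{eq:sub} and (b) for $\mu$ show that $B_{>m}$ covers $G$. Suppose instead that $t_{m+1}\le0.6u$. Let $i$ be the largest index with $t_i=t_{m+1}$, and put
\[
W=V(\cP(\mu))\cup\{b_1,\dots,b_i\}\cup\bigcup_{j\le m+1}(T_{t_j}\setminus T_0).
\]
Every edge not inside $W$ is an edge of $G$ meeting $B_{>i}$. So the trace of an MIS on $B_{>i}$ determines it outside $W$. Since $|T_{t_j}\setminus T_0|\le t_j+i$, we get
\[
\ell\le2^{M-i}(1+|W|)\le2^{M-i}\Big(1+1.08u+(m+2)i+\sum_{j\le m}u_j+0.6u\Big).
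\]
The right side is largest at $i=m+1$, where by \eqref{eq:small} it is at most $0.875u2^a$. This contradicts $\rho>0.91h$.

It remains to treat $\mu=(3)$, where $M=7$, $a=6$ and $\ell\ge291$. Let $v$ be the root of $\cP(3)$ and $K$ the set of its two centers; there are five leaves. If $v\notin T_0$, then Fact~\ref{fact} with $R=T_0\cup\{v\}$ gives $\ell\le256$. So $v\in T_0$. Put $C=T_0\setminus\{v\}$. At most $64$ MISs avoid $v$, so those containing $v$ have at least $227$ sizes. They are determined by their traces on $C\cup K$. Hence $|C\cup K|=8$, and $C\cup K\cup\{v\}$ contains no edge, since otherwise there would be at most $192$ traces. In particular, $C$ avoids $V(\cP(3))$.

Suppose that $S=C\setminus T_1$ is nonempty. As $|T_1|=8$, we have $|\Gamma(S)|\le|S|+2$. Fix the trace on $C\setminus S$ of an MIS containing $v$. The undetermined part is an MIS of a bipartite graph with one side $S\cup K$ and at most $|S|+7$ vertices on the other side. It has at most $\frac78\cdot2^{|S|+2}$ possible sizes. For $|S|\ge2$, this follows from the trivial bound $2|S|+9$. For $|S|=1$, eight sizes would force every vertex of $S\cup K$ to have a private neighbor, and then all sizes would lie in $[3,8]$. In total we get at most $224$ sizes, a contradiction.

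So $T_1\supseteq C$, whence $v\notin T_1$ and $T_1=C\cup K$. An edge of $G$ avoiding $C$ would join $v$ to $K$, which we have excluded.
\end{poc}

By \eqref{eq:times}, $t_M\le u2^{a-1}<\ell$. Hence $V(G)\subseteq T_0\cup\bigcup_jT_{t_j}$, and $|V(G)|\le M+M^2+u2^a\le1.5h$. Together with Claim~\ref{cl:cover}, this proves (c). The equality statement follows from that claim and Lemma~\ref{lem:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
The complements of the cliques form a $c$-run in the family $\cF$ of non-edges. Let $\lambda=(k,\dots,k)$ have $c$ entries, so that $u(\lambda)=P_k(c)$. We have $\ell\le P_k(c)$, with equality only if $\cF\cong\cP(\lambda)$. For $k\ge3$ this is Lemma~\ref{lem:key}(a), and for $k=2$ it follows from Fact~\ref{fact} and Lemma~\ref{lem:equal}. By Lemma~\ref{lem:forest}, $\cP(\lambda)$ attains equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
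A large standard forest has no very small MISs. We show that creating them costs a factor of $8$ in the length of the run.

\subsection{The upper bound}
\begin{lemma}\label{lem:eight}
Suppose that $\mu=\emptyset$ or $a=u+1$. Let $M=m+a$ be large, and put $U=u2^a$ and $s=\lfloor M/(10\log M)\rfloor$. Let $\cF=\cQ\cup G$, where $\cQ$ is almost standard of type $\mu$ and $G$ is a graph. Suppose that $\cF$ has MISs $I_1,\dots,I_s$ of sizes $1,\dots,s$, and an $M$-run of length $\ell$ and deficiency $d$, with $\cQ=\cP(\mu)$ if $d=0$. Then
\[
\ell\le\Big(\frac18+O\Big(\frac{\log M}M\Big)\Big)U.
\]
\end{lemma}
\begin{proof}
Assume that $\ell>U/8$. Then the vertex set $V$ is much larger than $T_0\cup V(\cQ)$, which has size $O(M)$. We apply Lemma~\ref{lem:count} with $X=T_0$ and $A=\emptyset$ throughout; first of all it gives $d\le2$. Write $I_1=\{z\}$. The vertex $z$ is adjacent to every other vertex, so it lies in $T_0$ and in no other MIS.

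\begin{claim}\label{cl:half}
Let $Z\subseteq T_0$ with $2-d\le|Z|\le2$. If the MISs meeting $Z$ have $O(M)$ sizes and some $I_i$ avoids $Z$, then $\ell\le(1/8+O(1/M))U$.
\end{claim}
\begin{poc}
List $T_0\setminus Z$ as $c_1,\dots,c_p$ in order of first omission from the run. Put $C_j=\{c_{j+1},\dots,c_p\}$ and $q=u2^{-m}\ge1$, so that $q2^{p-1}\le U/8$. By Lemma~\ref{lem:count}(ii), at most $q2^j+O(M)$ terms contain $C_j$. So we may assume that each $c_j$ is omitted by some term. The first such term contains $\Gamma(c_j)$ and has size at most $q2^{j-1}+O(M)$. Thus
\[
W_j=V(\cQ)\cup T_0\cup\Gamma(\{c_1,\dots,c_j\})\qquad\text{satisfies}\qquad|W_j|\le q2^j+O(M^2).
\]
An MIS avoiding $Z$, with trace $S$ on $C_j$, is determined outside $W_j$. It therefore has at most $1+|W_j\setminus\Gamma(S)|$ possible sizes.

Put $\eta=\lceil\log M\rceil$. As $|I_i|\le s$, there is $j\ge p/2$ such that $I_i$ avoids $c_{j-\eta+1},\dots,c_j$. Let $w\in W_j\setminus(W_{j-\eta}\cup I_i)$. By maximality, $w$ has a neighbor in $I_i$, and this neighbor must lie in $C_j$. So $w\in\Gamma(S)$ for at least half of the sets $S\subseteq C_j$. Summing over $S$ gives
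\[
\ell\le O(M)+2^{p-j}\big(1+\tfrac12|W_j|+|W_{j-\eta}|+s\big)\le q2^{p-1}\big(1+O(1/M)\big).\qedhere
\]
\end{poc}

If $d\ge1$, take $Z=\{z\}$. So let $d=0$ and $\cQ=\cP(\mu)$. Write $I_2=\{x,y\}$ and $D=\{w:\{x,y,w\}\in\cQ\}$. Then
\[
V=\{x,y\}\cup\Gamma(x)\cup\Gamma(y)\cup D.
\]
The neighbors of a vertex outside $T_0$ lie in $T_0$, so we may assume that $x\in T_0$. Let $\cI_x$ be the family of MISs containing $x$ but not $y$. They lie in $Y_x=V\setminus(\Gamma(x)\cup\{y\})$. Define $\cI_y$ and $Y_y$ symmetrically. Then $Y_x\cap Y_y\subseteq D$. If $y\notin T_0$, then $Y_x\subseteq T_0\cup D$, so the members of $\cI_x$ have $O(M)$ sizes.

Let $K$ be the set of inner vertices of $\cP(\mu)$. By Fact~\ref{fact}, an MIS is determined by its trace on $K\cup T_0$. There are at most $\log u$ centers, and the vertices of height $3$ have pairwise different numbers of children. So $O(\sqrt{\log u})$ vertices have height at least $3$, and
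\begin{equation}\label{eq:core}
2^{|K|+M}\le UM^{o(1)}.
\end{equation}

\emph{Case 1: $|D|>\frac12\log M+1$.} Then $\{x,y\}$ consists of the root $v_i$ and a center $w$ of a tree of height $3$, and $D$ is the set of leaves at $w$. We have $|D|\le u_{i+1}/2+1$ and $u_m\le\log u\le\log M$. Hence $i=m$, and $\kappa:=\kappa_{v_m}=u/u_m=\Omega(M/\log M)$. At most $2U/\kappa$ MISs avoid $v_m$. If $w\notin T_0$, then $w=y$ and $v_m=x$, and the remaining MISs have $O(M)$ sizes. If $w\in T_0$, the remaining MISs other than $I_1$ and $I_2$ avoid $z$ and $w$. By Lemma~\ref{lem:count}(iii), there are at most $(1+1/\kappa)U/8$ of them.

\emph{Case 2: $|D|\le\frac12\log M+1$ and $y\notin T_0$.} By Claim~\ref{cl:half} with $Z=\{z,x\}$, we may assume that $I_3,\dots,I_s\in\cI_x$. These are MISs of the hypergraph induced on $T_0\cup D$. Take a maximal matching of $G[T_0]$, with $\nu$ edges. Fact~\ref{fact}, applied to the union of $D$, $K\cap T_0$ and this matching, gives $s-2\le2^{|D|+|K\cap T_0|+2\nu}$. Hence $|K\cap T_0|+2\nu\ge0.4\log M$. No MIS contains an edge of the matching, so by \eqref{eq:core},
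\[
\ell\le2^{|K|+M-|K\cap T_0|}(3/4)^\nu=o(U).
\]

\emph{Case 3: $|D|\le\frac12\log M+1$ and $y\in T_0$.} If $|\cI_x|<s-2$, then Claim~\ref{cl:half} applies with $Z=\{z,x\}$, and similarly for $y$. So assume that both families have at least $s-2$ members.

If $D=\emptyset$, then $Y_x$ and $Y_y$ are disjoint, and Lemma~\ref{lem:count}(ii) gives $|\cI_x||\cI_y|\le U$. At most $U/8$ MISs avoid $x$, $y$ and $z$. Hence $\ell\le U/8+2U/(s-2)+2$, as required.

If $D\ne\emptyset$, then \eqref{eq:core} gives $|\cI_x||\cI_y|\le2^{|K|+M+|D|}\le UM^{1/2+o(1)}$. So both families have size $o(U)$. Moreover, one of $x,y$ is a root or center of a tree of height $3$. By Lemma~\ref{lem:count}(ii) and (iii), at most $\frac45\cdot U/8$ MISs avoid $x$, $y$ and $z$. Thus $\ell\le(1/10+o(1))U$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Write $g(n,k)=N-c$ and take an extremal hypergraph. Its clique sizes lie in $[k-1,n]$, and $c\ge1$.

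We first fill the gaps. Suppose that a size $i\ge k-1$ is missing and is smaller than the largest clique size. Take a complete set $Y$ of size $i-1$, and add a new vertex that forms edges exactly with the $(k-1)$-subsets of $Y$. This keeps all old cliques and the largest size, and creates a clique of size $i$. Repeating this, we obtain some $N_1\ge N$ and a $k$-uniform family $\cF$ of non-edges on $N_1+k-2$ vertices, with minimal covers of all sizes in $[c,N_1-1]$. They form a $c$-run of reach $N_1$.

Put $P=P_k(c)$ and $h=c+P$. By Theorem~\ref{thm:run}, $N_1\le h\le2P$, so $P$ is large. It suffices to show that $N_1\le(1/8+O(\varepsilon))P$, so assume that $N_1>h/20$. For $k=2$, apply Lemma~\ref{lem:eight} with $\mu=\emptyset$ and $a=c$.

For $k\ge3$, start with the type $\lambda=(k,\dots,k)$ having $c$ entries. Suppose that the current type is $\lambda=(\mu,r)$ with $r\ge4$. Then $t_{m+1}=u$, by Claim~\ref{cl:descent} or trivially if $\mu=\emptyset$. As in the proof of Lemma~\ref{lem:key}, pass to the minimal edges of $\cF/b$ and the type $\lambda^*$, dropping the first $u$ terms. The reach and $h$ do not change.

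After $k-3$ such steps, all edges have size at least $3$. Since $h$ is large, the type is now $(\mu,3)$ with $u$ large and $r_m=3$. By Claim~\ref{cl:descent}, $\cF/b=\cQ\cup G$, where $\cQ=\cF_m$ is almost standard and $G$ is a graph. The terms avoiding $b$ form an $M$-run of reach at least $N_1$, where $M=m+u+1$. If its deficiency is $0$, then $t_{m+1}=u$, and $\cQ\cong\cP(\mu)$ by Lemma~\ref{lem:key}(a).

All dropped terms have size $O(M)$, and exactly $N_1$ vertices remain. So the last terms provide MISs of sizes $1,\dots,s$, and Lemma~\ref{lem:eight} applies. Since $c+P=M+U$ and $c\le M$, we have $U\le P$ and $M=\Theta(\log P)$. Therefore
\[
N_1\le M+\big(1/8+O(\log M/M)\big)U\le\big(1/8+O(\varepsilon)\big)P.\qedhere
\]
\end{proof}

\subsection{The lower bound}
The next construction matches Lemma~\ref{lem:eight}, including the order of its error term.

\begin{lemma}\label{lem:build}
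Let $a$ be large and $1\le u\le a$. Let $\cR$ be a hypergraph with $|V(\cR)|\le u+\sqrt a$ and with minimal covers of all sizes in $[m,m+u)$. Let $N$ be an integer with
\begin{equation}\label{eq:range}
u2^{a-4}\Big(1+\frac1a\Big)\le N\le u2^{a-3}\Big(1+\frac{\log a}{200a}\Big).
\end{equation}
Then there is a graph $G$ on an $N$-set containing $V(\cR)$, with an edge avoiding $V(\cR)$, such that $\cR\cup G$ has minimal covers of all sizes in $[m+a,N-1]$.
\end{lemma}
\begin{proof}
Let $j$ be least with $2^j\ge20a/\log a$, and put $\theta=2^{-j-1}\ge\log a/(80a)$. Choose $p\in[3\log a,5\log a]$ such that $q=a-4-p$ satisfies $q\equiv j\pmod{j+1}$. Put $\Lambda=u2^p$. Let $\delta$ be the largest multiple of $2^{j+1}$ not exceeding $\Lambda-2a$, and put
\[
Q=\delta2^q=u2^{a-4}\big(1-O(a^{-2})\big).
\]

\emph{The hypergraph $\cL$.} Add to $\cR$ disjoint stars with $u2^i+1$ leaves, $0\le i<p$. The result $\cL$ has minimal covers of all sizes in $[m+p,m+p+\Lambda)$. So its MIS sizes include $\Lambda$ consecutive integers, starting at most at $2\sqrt a$ and ending at $|V(\cL)|-m-p$.

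\emph{The bipartite graph $J$.} One side is $\{c_0,\dots,c_{j-1}\}$; denote its last three vertices also by $\pi_1,\pi_2,\pi_3$. The other side contains one vertex adjacent to all of this side except $\pi_1$. For each $0\le i<j-3$, it also contains a set $B_i$ of $i+1$ vertices adjacent to all except $c_i$ and $\pi_2$, and a set $E_i$ of $2^i+1$ vertices with neighborhood $\{c_i,\pi_1,\pi_2\}$.

The first of these vertices forms an MIS with $\pi_1$. Each $B_i\cup\{c_i,\pi_2\}$ is an MIS of size $i+3$. For nonempty $S\subseteq[0,j-3)$, the set
\[
\{\pi_3\}\cup\{c_i:i<j-3,\ i\notin S\}\cup\bigcup_{i\in S}E_i
\]
is an MIS of size $j-2+\sum_{i\in S}2^i$. So $J$ has MISs of all sizes in $[2,2^{j-3}]$, and it has $o(a)$ vertices.

\emph{The graph $H$.} Call $i\in[0,q)$ \emph{special} if $i\equiv j\pmod{j+1}$. Add to $J$ the vertices $c_j,\dots,c_{q-1},x,w,w'$, and disjoint sets $A_0,\dots,A_{q-1},D_1,D_2$ of \emph{plain} vertices, with
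\[
|A_i|=\delta2^i,\qquad|D_1|\le2\theta Q,\qquad|D_2|\le(1-\theta)Q.
\]
Fix $A_i'\subseteq A_i$ of size $\theta|A_i|$, and add the following edges.
\begin{itemize}[nosep]
\item Join $c_i$ to $A_i$ for every $i$, and to $w'$ if $i$ is not special.
\item Join $w$ to $D_2$ and to every $A_i'$.
\item Join $x$ to $V(J)\cup D_1\cup D_2$, to $A_i$ for $i<j$, and to $A_i\setminus A_i'$ for nonspecial $i>j$.
\end{itemize}
At most $2a$ vertices of $H$ are not plain. The set $I^*=\{x,w,w'\}\cup\{c_i:i\text{ special}\}$ is an MIS of $H$ of size $(1+o(1))a/\log a$.

For an independent set $S\subseteq\{x,w,c_0,\dots,c_{q-1}\}$, let $\psi(S)$ count the plain vertices with no neighbor in $S$. When $S\cap\{x,w\}=\{x\}$, the values of $\psi$ are the subset sums of the numbers $\delta2^i$ for special $i$ and $\delta2^{i-j-1}$ for nonspecial $i>j$. A block $i,\dots,i+j$ starting at a special index supplies the exponents $i-j,\dots,i$. So these values are $0,\delta,\dots,2\theta Q-\delta$. When $S\cap\{x,w\}$ is $\{w\}$ or $\emptyset$, the values are, respectively,
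\[
|D_1|+(1-\theta)\delta t\qquad\text{and}\qquad|D_1|+|D_2|+\delta t\qquad(0\le t<2^q).
\]
Consecutive values in the union of these three progressions differ by at most $\delta$.

Extend $S$, together with the plain vertices counted by $\psi(S)$, to an MIS of $H$. Its size lies in $[\psi(S),\psi(S)+2a]$. For $S=\emptyset$, use the complement of $\{x,w,c_0,\dots,c_{q-1}\}$. We obtain MIS sizes of $H$ that start at most at $2a$, include $|V(H)|-q-2$, and have consecutive differences at most $\delta+2a\le\Lambda$.

\emph{Assembly.} Take $\cL$ and $H$ disjoint. Add a vertex $y$ adjacent to all their vertices except $x$ and those of $J$, and then a vertex $z$ adjacent to all other vertices. This is $\cR\cup G$, and the edge $yz$ avoids $V(\cR)$. The number of vertices is $Q+|D_1|+|D_2|+O(a)$, where the error term does not depend on $D_1,D_2$. Since $|D_1|+|D_2|$ can be any integer in $[0,(1+\theta)Q]$, we can make this number equal to $N$.

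The sets $\{z\}$ and $\{x,y\}$ are MISs, and so is $y$ together with any MIS of $J$. This gives all sizes up to $2^{j-3}\ge2.5a/\log a$. The union of an MIS of $\cL$ and an MIS of $H$ is also an MIS. Using $I^*$ gives all further sizes up to $\Lambda$. The other MISs of $H$ found above then give all sizes up to
\[
(|V(\cL)|-m-p)+(|V(H)|-q-2)=N-m-a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $\gamma_1=1/50$, and suppose that $P=P_k(c)\ge(8-\gamma_1\varepsilon)N$. We construct a $k$-uniform hypergraph on $N+k-2$ vertices with minimal covers of all sizes in $[c,N-1]$.

Inserting a common new vertex into all edges keeps every minimal cover. So we may assume that $k=2$ or $P_{k-1}(c)<8N$. As $P_r(1)\ge2^{P_{r-1}(1)}$ for $r\ge4$, this gives $k=O(\log\log N)$.

For $k=2$, put $a_1=c$ and use \eqref{eq:range} with $u=1$. For $k\ge3$, let $\lambda_k=(k,\dots,k)$ have $c$ entries, define $\lambda_{r-1}=\lambda_r^*$, and write $\lambda_r=(\mu_r,r)$. Put $a_1=u(\mu_3)+1$, so that $P=(a_1-1)2^{a_1}+O(a_1)$, and use \eqref{eq:range} with $u=a-1$. In both cases, the intervals \eqref{eq:range} for consecutive large $a$ overlap. The right endpoint for $a=a_1$ is
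\[
\frac P8\Big(1+(1+o(1))\frac{\log\log P}{200\log P}\Big)\ge N.
\]
So \eqref{eq:range} holds for some $a\le a_1$, and necessarily $a\sim\log N$. For $k=2$, Lemma~\ref{lem:build} with $\cR=\emptyset$ and $m=0$ finishes the proof.

Let $k\ge3$. Choose an initial segment $\cR$ of $\cP(\mu_3)$, with $e$ edges in $m$ trees, such that $e-m+1=a-1$. It exists because $e-m+1$ increases from $1$ to $u(\mu_3)$ in steps of at most one. Each full tree has at least five edges, so $e\le2a$. The $i$th center has more than $2^{i-1}$ leaves, so $\cR$ contains $O(\log a)$ centers. Thus $|V(\cR)|\le a+O(k\log a)\le a-1+\sqrt a$. By Lemmas~\ref{lem:forest}(ii) and~\ref{lem:build}, there is a hypergraph $\cF^{(2)}=\cR\cup G$ on $N$ vertices with minimal covers of all sizes in $[e+2,N-1]$.

For $r=3,\dots,k$, obtain $\cF^{(r)}$ from $\cF^{(r-1)}$ by inserting a common new vertex into all edges of size $r-1$. The unchanged edges form $\cR_r=\cR\cap\cP(\mu_r)$, which has $e_r$ edges in $m_r$ trees, say. The minimal covers of $\cF^{(r-1)}$ remain minimal covers. Since $G$ has an edge avoiding $V(\cR)$, the new vertex together with a minimal cover of $\cR_r$ is also a minimal cover. This adds the sizes $[m_r+1,e_r+1]$.

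We have $e_3=e$. For $r\ge4$ we have $m_{r-1}\le e_r+1$. Indeed, either $\cR_{r-1}=\cR_r$, or $\cR_r=\cP(\mu_r)$, in which case $\mu_{r-1}$ has $h(\mu_r)=e_r+1$ entries. By induction, $\cF^{(r)}$ has minimal covers of all sizes in $[m_r+1,N-1]$. Finally, $\cF^{(k)}$ is $k$-uniform on $N+k-2$ vertices, and $m_k+1\le c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For large $n$, the formula can fail only if some $P=P_k(c)$ lies in $[(8-\gamma_2\varepsilon)N,8n)$. It does fail if some such $P$ lies in $[(8-\gamma_1\varepsilon)N,8n)$. For a given large $P$, each condition holds for $\Theta(P\log\log P/\log P)$ integers $n$, all asymptotic to $P/8$. Since $P_k(c+1)\ge2P_k(c)$, both assertions follow.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:main} does not give $g(n,k)$ for every $n$. For fixed $k$ and large $P=P_k(c)$, it shows that $n-g(n,k)$ passes from $c+k-2$ to $c+k-1$ at
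\[
n=\frac P8\Big(1+\Theta\Big(\frac{\log\log P}{\log P}\Big)\Big),
\]
and inside this window its two bounds differ by one. The second-order term is really present, so the formula in Corollary~\ref{cor} is false for infinitely many $n$, even for graphs. A formula valid for all large $n$ would have to identify the coefficient of this term. In our construction the coefficient oscillates, because $a/\log a$ is rounded to a power of two. We do not know whether the optimal coefficient does so as well.

\end{document}
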